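\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}

\title[Smoothing components with the same Milnor fibre]{Smoothing components of rational surface singularities are not determined by their Milnor fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{32S30 32S55 14B07 57R17}

\begin{abstract}
We construct rational surface singularities of multiplicity $12$ with arbitrarily many smoothing components whose Milnor fibres are Stein deformation equivalent relative to the link. The components have monodromy groups of different orders, and no equisingular deformation connects two of them. They are distinguished by cross-ratios which are almost constant on a small smoothing.
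\end{abstract}

\maketitle

\section{Introduction}

The smoothing components of a cyclic quotient surface singularity were determined by Koll\'ar and Shepherd-Barron \cite{KS}, Christophersen \cite{Ch} and Stevens \cite{St}. Balke \cite{Ba} obtained handle decompositions of their Milnor fibres from a birational projection to the plane. Lisca \cite{Li} classified the minimal symplectic fillings of the link and conjectured that they correspond bijectively to the components. This was proved by N\'emethi and Popescu-Pampu \cite{NP1}, and the other quotient singularities were treated in \cite{PPSU}.

For general rational singularities, one half of this correspondence fails: Plamenevskaya and Starkston \cite{PS} found Stein fillings which are not Milnor fibres. The other half is the question whether a component is determined by its Milnor fibre. For sandwiched singularities, de Jong and van Straten \cite{JS2} attached an incidence matrix to every component. N\'emethi and Popescu-Pampu \cite{NP2} showed that the Milnor fibre, with its boundary identified with the link, determines this matrix. The answer is therefore positive whenever different components have different matrices, and they left open whether this always holds. Recently Park and Shin \cite{PSh} gave two components with the same Milnor number and the same pluricanonical invariants, but the intersection forms of the Milnor fibres still separate them.

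We show that the answer is negative, even if one remembers the Stein structure and allows the singularity to vary. To make the last point precise, consider a flat family of surfaces with smooth general fibre over a connected normal base. Take a continuous path of singular points of the fibres along which the resolution graph is constant. At each point of the path the family selects a smoothing component of that singularity. We call the components at the two ends {\em deformation equivalent}, and pass to the equivalence relation which this generates on isomorphism classes. The {\em monodromy group} $G(Z)$ of a component $Z$ with Milnor fibre $W$ is the image in $\operatorname{Aut}H_2(W;\bbZ)$ of the fundamental group of the complement of the discriminant in $Z$.

\begin{theorem*}
For every $N\geq 2$ there is a weighted homogeneous rational surface singularity of multiplicity $12$ with smoothing components $Z_0,\ldots,Z_N$ which have the following properties.

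Their Milnor fibres are simply connected, and they are Stein deformation equivalent by diffeomorphisms which are the identity on the link. The groups $G(Z_k)$ have pairwise different orders, and no two of the $Z_k$ are deformation equivalent.
\end{theorem*}

The singularity is sandwiched and all the $Z_k$ have the same incidence matrix. Because the monodromy groups differ, the coincidence of the Milnor fibres is not caused by an automorphism or by complex conjugation. The theorem is a local counterpart of the examples of Manetti \cite{Ma} and Catanese \cite{Ca} of projective surfaces which are symplectomorphic but not deformation equivalent. As a corollary we get Lagrangian spheres in Milnor fibres which are not vanishing cycles of the component. This answers a local version of a question of Donaldson \cite{Do}. We do not claim that $12$ is the least possible multiplicity.

The construction rests on Pinkham's example \cite{Pi} of the cyclic quotient singularity $\frac14(1,1)$, which has two smoothings. They differ by a lantern relation (cf.~\cite{EG}). Our singularity deforms to a surface with $4N$ such points, and we use each of the two smoothings at half of them. The points form $2N$ pairs, and the two members of a pair can be exchanged topologically. Algebraically they have different ``colours'', and the distribution of the colours is an invariant of the component. Our equations are a version of those in \cite{JS1,JS2}, and the use of planar Lefschetz fibrations follows \cite{PS}.

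Section 2 constructs the smoothings. In Section 3 we define the colours and compute the monodromy groups, and in Section 4 we compare the Milnor fibres.

\section{Construction of the Smoothings}

We start from nine lines and a conic in the projective plane. Let $A_0$ be the line at infinity for affine coordinates $\xi,\eta$, and put
\[
\begin{array}{lll}
A_1:\ \xi=0, & A_2:\ \eta=0, & A_3:\ \xi=1,\\
A_4:\ \eta=1, & A_5:\ \xi=\eta, & A_6:\ \xi-\eta=1,\\
A_7:\ \eta-\xi=1,\quad & A_8:\ \xi+\eta=-1,\quad & A_9:\ 3\xi\eta=2(\xi+\eta).
\end{array}
\]
Any two of these curves meet transversally. For an intersection point $p$ let $J(p)=\{i\mid p\in A_i\}$. The sets $J(p)$ with more than two elements are
\begin{equation}\label{multiple}
\begin{gathered}
\{0,1,3,9\},\ \{0,2,4,9\},\ \{1,2,5,9\},\ \{0,5,6,7\},\ \{3,4,5\},\\
\{2,3,6\},\ \{1,4,7\},\ \{1,6,8\},\ \{2,7,8\},\ \{4,6,9\},\ \{3,7,9\}.
\end{gathered}
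\end{equation}
There is one double point for each of $\{0,8\}$, $\{3,8\}$, $\{4,8\}$, $\{5,8\}$, $\{5,9\}$, $\{6,9\}$, $\{7,9\}$. Finally, $A_8$ and $A_9$ meet in two double points $p_\pm$, where $\xi=(-3\pm\sqrt{33})/6$. These are the only two points with the same set $J(p)$.

Both $p_\pm$ lie on the branch $\xi,\eta<2/3$ of the real hyperbola $A_9$. Let $K$ be the compact convex region bounded by the arc and the chord between them. Choose a general real point $o$ on the other branch, and real homogeneous coordinates $(T:\eps:w)$ with $o=(0:0:1)$. We take for $\eps=0$ a general line through $o$ which misses $K$. The lines now have equations $w=\ell_i(T,\eps)$, and the conic has an equation $\ell(T,\eps)\,w=F_9(T,\eps)$, where $\ell=0$ is its tangent at $o$. Put $F_i=\ell\,\ell_i$ for $i\leq 8$.

Let $\Lambda$ consist of all intersection points and one further symbol $*$, with $J(*)=\{0,\ldots,8\}$. Denote by $t_p$ the value of $T/\eps$ at $p$, and by $t_*$ the root of $\ell$. By our general choices the real numbers $t_p$, $p\in\Lambda$, are distinct. So are the numbers $a_i=F_i(1,0)$, and we have
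\begin{equation}\label{factor}
F_i-F_j=(a_i-a_j)\prod_{p\in\Lambda,\ i,j\in J(p)}(T-t_p\eps).
\end{equation}
Fix a general $\theta\in\,]0,1[$ and put $F_{10}=F_8+\theta(F_9-F_8)$ and $a_{10}=F_{10}(1,0)$. Then $a_{10}$ differs from the other $a_i$. The sixteen roots of the forms $F_{10}-F_i$, $i\leq 7$, are simple, distinct and different from all $t_p$.

Let $e=2N$ and $0\leq k\leq N$. We define $B_k$ as the reduced variety of all tuples
\[ b=(\eps,P,R_+,R_-,Q,M_0,\ldots,M_{10}), \]
where $\eps\in\bbC$ and the other entries are monic polynomials in $x$ with
\[ \deg P=\deg Q=e,\quad \deg R_+=k,\quad \deg R_-=e-k,\quad \deg M_i=e+i, \]
such that $R_\pm$ divides $P-t_\pm\eps$. Here $t_\pm=t_{p_\pm}$. With $R=R_+R_-$ we set
\[ f_i=F_i(P,\eps)\quad(i\leq 9),\qquad f_{10}=f_8+(a_{10}-a_8)RQ. \]
Define monic polynomials $H_i$ by
\[ f_{10}-f_i=(a_{10}-a_i)H_i\quad(i\leq 7),\qquad f_{10}-f_i=(a_{10}-a_i)RH_i\quad(i=8,9), \]
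and put
\[ L_i=M_iH_i\prod_{p\in\Lambda,\ i\in J(p)}(P-t_p\eps)\quad(i\leq 9),\qquad L_{10}=M_{10}R\prod_{i\leq 9}H_i. \]
By (\ref{factor}), $f_i-f_j$ divides both $L_i$ and $L_j$. We can therefore define $X_b\subseteq\bbC^{13}$, in coordinates $x,y,z_0,\ldots,z_{10}$, by
\begin{equation}\label{equations}
(y-f_i)\,z_i=L_i,\qquad z_iz_j=\frac{L_jz_i-L_iz_j}{f_i-f_j}\quad(i\neq j).
\end{equation}

Give $x$ the weight $1$ and $\eps$ the weight $e$. This induces a $\bbC^*$-action with positive weights on $B_k$ and on the family, where $y$ has weight $2e$ and $z_i$ has weight $\deg L_i-2e$. At the origin of $B_k$ we have $f_i=a_ix^{2e}$ and $L_i=x^{\deg L_i}$. The corresponding surface $X$ does not depend on $k$.

\begin{lemma}\label{flat}
The family $(X_b)$ is flat over $B_k$, and $X$ is a rational singularity of multiplicity $12$ with reduced fundamental cycle.

Fix $b$ and $x_0$, and let $J=\{i\mid L_i(x_0)=0\}$. If $J$ is empty, then over a neighbourhood of $x_0$ the surface $X_b$ is the complement of the graphs $y=f_i(x)$ in the $(x,y)$--plane. Suppose that $J$ is not empty, and that all $L_i$ and $f_i-f_j$ with distinct indices in $J$ have the same order at $x_0$. Then for $i\in J$ this part of $X_b$ is an open subset of the hypersurface $(y-f_i)z_i=L_i$, which contains the point $x=x_0$, $y=f_i(x_0)$, $z_i=0$.
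\end{lemma}

\begin{proof}
By (\ref{equations}), a monomial in $y,z_0,\ldots,z_{10}$ which involves two different variables can be replaced by terms of lower degree. So the coordinate ring of the family is spanned over $\mathcal{O}(B_k)[x]$ by $1$ and the powers of the single variables. These are independent, as one sees by substituting $z_i=L_i/(y-f_i)$ and using the uniqueness of partial fractions. Hence the family is flat over $B_k\times\bbC$.

The curve $x=0$ on $X$ is the union of the $12$ coordinate axes, and the other fibres of $x$ are smooth. Thus $X$ is normal, and it is rational with reduced fundamental cycle (cf.~\cite[\S 3.4]{Ko}, \cite{JS1}). Its embedding dimension is $13$, so its multiplicity is $12$.

For $j\notin J$ the equation $(y-f_j)z_j=L_j$ determines $z_j$ and says that $y\neq f_j$. For $j\in J\setminus\{i\}$ consider the units $E=L_i/(f_i-f_j)$ and $E'=L_j/(f_i-f_j)$. The equation $(z_i+E)(z_j-E')=-EE'$ determines $z_j$ and says that $z_i\neq -E$. So $X_b$ is a closed subspace of the open part of the hypersurface given by these inequalities. The two agree over $x\neq x_0$, hence everywhere.
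\end{proof}

\begin{lemma}\label{symmetric}
Let $(C_i,D_i)$ be finitely many pairs of coprime polynomials with $C_i\neq 0$ and with distinct quotients $D_i/C_i$. Let $Q$ range over the monic polynomials of degree $e\geq 4$, and assume that the degree of each $C_iQ-D_i$ is independent of $Q$. Then each of these polynomials has simple roots for general $Q$, and the monodromy group of the roots is the full product of the symmetric groups.
\end{lemma}

\begin{proof}
At a root of $C_iQ-D_i$ we have $C_i\neq 0$. We can prescribe the $1$-jets of $Q$ at two points, or its $2$-jet at one point. So a multiple root occurs at most on a hypersurface, whereas a triple root, or multiple roots at two different points, occur in codimension at least $2$. The same holds for a common multiple root of two of the polynomials, because it is one of the finitely many solutions of $D_i/C_i=D_j/C_j$.

The meridians of the hypersurface generate the fundamental group of its complement. Therefore the monodromy group is generated by transpositions. It is transitive on the roots of each $C_iQ-D_i$, since the variety of pairs $(x,Q)$ with $C_i(x)Q(x)=D_i(x)$ is irreducible. The assertion follows.
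\end{proof}

Apply this first to the polynomials $P-t_p\eps$, with $\eps\neq 0$ fixed and $P$ variable. The monodromy is transitive on the choices of $(R_+,R_-)$. As the scheme of these choices is finite and flat over the space of the other parameters, $B_k$ is irreducible. Because of the $\bbC^*$-action, so is its germ at the origin.

Next apply the lemma to the $H_i$, with $Q$ variable. For general $b$ they have simple roots, and none of them vanishes at a root of some $P-t_p\eps$. By (\ref{factor}), no two of them have a common root. Lemma~\ref{flat} now shows that $X_b$ is smooth. The function $x$ has one nondegenerate critical point, which we call a {\em node}, over each root of $\prod L_i$. The corresponding sets $J$ are as follows:
\begin{equation}\label{type}
\begin{array}{ll}
J(p),\ p\in\Lambda\setminus\{p_\pm\} & e\text{ times each},\\
\{8,9,10\},\ \{8,9\},\ \{8,10\},\ \{9,10\}\quad & e\text{ times each},\\
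\{i,10\},\ i\leq 7 & 2e\text{ times each},\\
\{i\},\ i\leq 10 & e+i\text{ times}.
\end{array}
\end{equation}
We denote this list by $\calT$. The nodes with $J=\{8,9,10\}$ lie over the roots of $R$ and will be called {\em triple nodes}.

Let $Z_k$ be the component of the semiuniversal base space of $X$ to which $B_k$ maps. It is unique, since the base space is smooth at points with smooth fibre. In the language of \cite{JS2}, $X$ is the sandwiched singularity given by the branches $y=a_ix^{2e}$ with decorations $\deg L_i$. The graphs of the $f_i$ form a picture deformation, and $\calT$ lists the columns of its incidence matrix. This matrix does not depend on $k$.

\section{Cross-ratios and monodromy of $Z_k$}

The family over $B_k$ need not fill $Z_k$, and we also have to vary the singularity. So let $Y$ be any rational singularity with the same resolution graph as $X$.

We call a pair $(x,z)$ in the maximal ideal of $Y$ {\em admissible} if the curve $x=0$ is isomorphic to the $12$ coordinate axes and $z$ is a coordinate on each branch. The tangent cone of $Y$ is a reduced Cohen--Macaulay cone over a curve of degree $12$ (cf.~\cite[\S 3.4]{Ko}). Admissibility means that the hyperplane given by $x$ meets this curve transversally, in points which are not on the hyperplane given by $z$. Thus it is a nonempty Zariski open condition on the linear parts of $x$ and $z$. On the minimal resolution, the divisor of $x$ then consists of the fundamental cycle and $12$ disjoint transversal discs. In particular, the open book defined by $x$ on the link depends only on the resolution graph.

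By a {\em smoothing family} we mean a deformation $(Y_s)$ of $Y$ over an irreducible germ $(S,0)$ with smooth general fibre. The set $S^\circ$ of points with smooth fibre is connected for a suitable representative. Choose functions $x,z$ on the total space which restrict to an admissible pair. We take first $r$, then $\delta$ and then $S$ sufficiently small, and put
\[ W_s=Y_s\cap\{|x|\leq\delta,\ |z|\leq r\}. \]
For $s\in S^\circ$ this is the Milnor fibre, up to rounding of corners.

Every fibre of $x$ on $W_s$ is a $12$-sheeted cover of the disc $|z|\leq r$, trivial near the boundary. We compactify it by gluing in $12$ copies of the disc $r\leq|z|\leq\infty$, and call the points $z=\infty$ its {\em ends}. This gives a flat family of pointed curves, parametrized by $(x,s)$. The central curve is reduced, connected and of arithmetic genus $0$, hence so are all the others. Each of their singularities is a union of smooth branches with independent tangents. On a smooth $W_s$ they are therefore nodes, and $x$ is a Lefschetz fibration.

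A node divides the ends into two nonempty sets. The list of these partitions is constant on $S^\circ$. We say that the family has {\em type} $\calT$ if the ends can be labelled $0,\ldots,10,\infty$ so that the parts $J$ which do not contain $\infty$ form the list (\ref{type}). The labelling is then unique, because the end $i$ is cut off from all others by exactly $e+i$ nodes, and the end $\infty$ by none.

For the family over $B_k$ we use $z=y+\sum z_i$. On a smooth fibre of $x$ this is a rational function of $y$ with simple poles at $f_0(x),\ldots,f_{10}(x),\infty$. So the compactified fibre is the projective $y$-line with these points as ends, and by Lemma~\ref{flat} the family has type $\calT$.

\begin{lemma}\label{unit}
Let $c(x,s)$ be the cross-ratio of four ends which are not divided into two pairs by any node. Then $c$ extends continuously to $\{|x|\leq\delta\}\times S^\circ$, and it has a limit in $\bbC\setminus\{0,1\}$ for $(x,s)\to(0,0)$.
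\end{lemma}

\begin{proof}
For a family of nodal curves of genus $0$, a cross-ratio extends to a holomorphic map to $\bbP_1$. It takes one of the values $0,1,\infty$ only if a node divides the four points into two pairs. So for $s\in S^\circ$ the function $c(\cdot,s)$ is holomorphic on the disc and omits $0$ and $1$. On the circle $|x|=\delta$, where all fibres are smooth, it converges uniformly to $c(\cdot,0)$ for $s\to 0$. By the maximum principle it converges uniformly on the disc. By Hurwitz's theorem the limit omits $0$ and $1$.
\end{proof}

Assume now that the family has type $\calT$. On a smooth fibre take an affine coordinate with pole at the end $\infty$. Let $w_i$ be its value at the end $i$, normalized by $w_0=0$, and put $u=w_1$, $v=w_2$. The cross-ratio $\phi=(u:v)$ is a continuous map from $\{|x|\leq\delta\}\times S^\circ$ to $\bbP_1$. Define further cross-ratios $c_3,\ldots,c_8$ and $\alpha$ by
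\[ w_l=(1-c_l)w_i+c_lw_j,\qquad \frac{1}{w_9}=\frac{\alpha}{u}+\frac{1-\alpha}{v}, \]
where $(l;i,j)$ runs through
\[ (3;0,1),\ (4;0,2),\ (5;1,2),\ (6;0,5),\ (7;0,5),\ (8;1,6). \]
They belong to the quadruples $\{i,j,l,\infty\}$ and $\{0,1,2,9\}$. The lines $A_i,A_j,A_l$ are concurrent, and the triangle $A_0,A_1,A_2$ is inscribed in $A_9$. Hence no set of the list $\calT$ meets one of these quadruples in exactly two elements, and Lemma~\ref{unit} applies to the $c_l$ and to $\alpha$. We obtain
\[ w_i=\lambda_i(u,v)\quad(i\leq 8),\qquad w_9\,m(u,v)=uv, \]
with linear forms $\lambda_i$ and $m=\alpha v+(1-\alpha)u$. Their coefficients depend on $(x,s)$ and converge for $(x,s)\to(0,0)$. Let $\lambda_i^0$ and $m^0$ be the limits, and consider the binary quadratic form
\[ \Phi=\lambda_8\,m-uv. \]

\begin{lemma}\label{colour}
At every node with $\{8,9\}\subseteq J$, the value of $\phi$ is a root of $\Phi$. The limit $\Phi^0=\lambda_8^0m^0-uv$ has two distinct roots.
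\end{lemma}

\begin{proof}
Consider a node whose set $J$ contains some $i\leq 8$ and omits some $j\leq 8$. Approach it by smooth fibres, with the coordinate scaled so that $\max(|u|,|v|)=1$. Then $w_0,\ldots,w_8$ stay bounded. For $l\in J$ the node separates $i,l$ from $j,\infty$, so $(w_l-w_i)/(w_j-w_i)$ tends to $0$. Hence $w_l-w_i$ tends to $0$. The value of $\phi$ at the node therefore satisfies $\lambda_l=\lambda_i$ for all $l\in J$ with $l\leq 8$, and $\lambda_im=uv$ if $9\in J$. This contains the first assertion.

In the plane with coordinates $(u:v:w)$, define lines $A_i'$ by $w=\lambda_i^0$ and a conic $A_9'$ by $wm^0=uv$. For $s\to 0$ all nodes tend to the origin. By compactness of $\bbP_1$ we conclude that, for each set $J$ in (\ref{multiple}), the curves $A_i'$, $i\in J$, have a common point.

The lines $A_0',A_1',A_2'$ are not concurrent. Since the limits of $c_3$ and $c_4$ differ from $0$ and $1$, there are affine coordinates in which $A_i'=A_i$ for $i\leq 4$. The remaining lines are now determined one after the other:
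\begin{itemize}
\item $A_5'$ joins $A_1\cap A_2$ and $A_3\cap A_4$, so $A_5'=A_5$;
\item $A_6'$ joins $A_0\cap A_5$ and $A_2\cap A_3$, so $A_6'=A_6$;
\item $A_7'$ joins $A_0\cap A_5$ and $A_1\cap A_4$, so $A_7'=A_7$;
\item $A_8'$ joins $A_1\cap A_6$ and $A_2\cap A_7$, so $A_8'=A_8$.
\end{itemize}
The conic $A_9'$ contains the five points of $A_9$ which occur in (\ref{multiple}), so $A_9'=A_9$. Thus $A_8'$ meets $A_9'$ in two distinct points, and these correspond to the roots of $\Phi^0$.
\end{proof}

After shrinking $\delta$ and $S$, the two roots of $\Phi$ are continuous functions of $(x,s)$ with values in two disjoint discs. The {\em colour} of a node with $\{8,9\}\subseteq J$ is the root with which $\phi$ agrees there. It does not change when $s$ moves in $S^\circ$. Let $\kappa$ be the unordered pair formed by the numbers of triple nodes of the two colours.

For the family over $B_k$ we have
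\[ \phi=\big((\ell_1-\ell_0)(P,\eps):(\ell_2-\ell_0)(P,\eps)\big), \]
which is a fixed M\"obius transform of $P/\eps$. So $\phi$ takes one constant value over the roots of $P-t_+\eps$ and another one over the roots of $P-t_-\eps$. These values are the two roots of $\Phi^0$. Hence $\kappa=\{k,e-k\}$.

\begin{lemma}\label{invariant}
The property of having type $\calT$, and the pair $\kappa$, depend only on the deformation equivalence class of the smoothing component.
\end{lemma}

\begin{proof}
We first prove local constancy. Fix a smoothing family, of any type, with a pair $(x,z)$. Let $q$ be a singular point of some $W_{s'}$ with the same resolution graph as $Y$, and assume that $S$ is irreducible at $s'$. The compactified fibre of $x$ through $q$ has multiplicity at least $12$ at $q$, arithmetic genus $0$, and degree $12$ over the $z$-line. So it consists of $12$ independent branches through $q$, each of degree one. Therefore $(x-x(q),z-z(q))$ is admissible at $q$. Near $(x(q),s')$ it defines the same compactified curves with the same ends as $(x,z)$.

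For $s\in S^\circ$ close to $s'$, the nodes in the Milnor fibre of $q$ form a subset of the nodes of $W_s$. We claim that there are no others. Consider the sum
\[ \sum|J|\,(12-|J|) \]
over all nodes of a Milnor fibre. It counts, for all pairs of ends, the nodes separating that pair. If we cap off the ten other boundary circles, the fibre becomes an annulus, and the monodromy around $|x|=\delta$ becomes a power of the Dehn twist. The exponent is the number of these separating nodes. So the sum depends only on the open book, hence only on the resolution graph. Since every summand is positive, the claim follows.

The two families thus have the same type. If it is $\calT$, they also have the same $\phi$ and $\Phi$ near $(x(q),s')$. Their colourings then agree up to an interchange of the colours, and they have the same $\kappa$.

It remains to remove the choices. Two pairs $(x,z)$ on the semiuniversal family over a component $Z$ can be joined linearly. This gives a pair over $Z\times\bbC$, which is admissible at $(0,\tau)$ for all but finitely many $\tau$. By local constancy both pairs give the same result. An arbitrary smoothing family is induced by a map $S\to Z$. Extend its pair from the graph of this map to the family over $Z\times S$. Restricting to the graph and to $Z\times\{0\}$, we see that $S$ and $Z$ give the same result.
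\end{proof}

In particular, $Z_0,\ldots,Z_N$ are distinct and pairwise not deformation equivalent.

\begin{lemma}\label{monodromy}
The group $G(Z_k)$ consists of all permutations of the nodes which preserve the sets $J$ and the colours. Its order is $C\cdot(k!\,(e-k)!)^2$, with $C$ independent of $k$.
\end{lemma}

\begin{proof}
The Milnor fibre $W$ is obtained, up to homotopy, by attaching one thimble for each node to a smooth fibre $F$ of $x$. The group $H_1(F)$ has a basis $\gamma_0,\ldots,\gamma_{10}$ of circles around the finite ends. We orient each thimble so that its boundary is $\sum_{i\in J}\gamma_i$. The intersection form of $F$ vanishes, so the class of a thimble in $H_2(W,F)$ does not depend on its vanishing path. We obtain a canonical identification
\[ H_2(W)=\ker\big(\bbZ^{\{\text{nodes}\}}\longrightarrow H_1(F)\big). \]
The monodromy acts by permuting the nodes. The kernel contains the difference of any two nodes with the same $J$, so the permutations preserving $J$ act faithfully. By the family over $Z_k\times B_k$ used in the last proof, the monodromy of the whole component preserves $J$ and the colours.

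Conversely, we realize all such permutations by loops in $B_k$, which the $\bbC^*$-action moves as close to the origin as we like. Varying $M_i$ gives all permutations of the nodes with $J=\{i\}$. By Lemma~\ref{symmetric}, varying $Q$ gives all permutations of the nodes with $J=\{i,10\}$, independently for the different $i$. These loops fix all other nodes.

By the same lemma, varying $P$ gives all permutations of the roots of the $P-t_p\eps$, independently for the different $p$. A loop whose permutation preserves the sets of roots of $R_+$ and $R_-$ lifts to a loop of general points of $B_k$, since the general values of $(Q,M_0,\ldots,M_{10})$ form a nonempty connected open set. This yields the remaining permutations.

The only factors of the group which depend on $k$ come from $J=\{8,9,10\}$ and $J=\{8,9\}$. Each of them has order $k!\,(e-k)!$.
\end{proof}

\section{Lefschetz fibration of the Milnor fibre}

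We now show that the Milnor fibre does not see the colours. In this section we write $F_i(t)=F_i(t,1)$.

\begin{lemma}\label{disc}
There is a closed topological disc $U\subseteq\bbC$ which contains $t_\pm$ in its interior and no other $t_p$, with the following property. For $t\in U$, none of $F_0(t),\ldots,F_7(t)$ lies on the segment from $F_8(t)$ to $F_9(t)$.
\end{lemma}

\begin{proof}
Let $I$ be the real interval with endpoints $t_\pm$. Projection from $o$ maps both the arc and the chord of $K$ bijectively onto $I$, and $\ell$ has no zero on $I$. So $K$ is the region between the graphs of $F_8/\ell$ and $F_9/\ell$ over $I$. The lines $A_0,A_3,A_4$ miss $K$. Hence the required property holds for $i=0,3,4$ on $I$, and therefore in a neighbourhood of $I$.

The lines $A_1,A_2,A_5,A_6,A_7$ cross the open chord, at $\xi=0,-1,-\frac12,0,-1$ respectively. For these indices $F_i-F_8$ has exactly one simple zero in $I$, so it has opposite signs at $t_+$ and $t_-$. The derivative of $F_9-F_8$ also has opposite signs there. Thus
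\[ \frac{F_i-F_8}{F_9-F_8}=\beta+\frac{\beta_+}{t-t_+}+\frac{\beta_-}{t-t_-} \]
with real constants and $\beta_+\beta_->0$. This function takes no real value in the open upper half plane, so the property holds there. It also holds at $t_\pm$, because $p_\pm$ are double points.

Join $t_+$ to $t_-$ by an arc in the upper half plane close to $I$. It avoids the other $t_p$, which are real. A thin neighbourhood of this arc is the desired disc.
\end{proof}

Since $F_{10}(t)$ lies on the segment, $U$ contains no root of $F_{10}-F_i$ for $i\leq 7$. Take $\eps=1$ and $P=x^e+c$ with a general constant $c\notin U$. Then $P^{-1}(U)$ consists of disjoint discs $U_1,\ldots,U_e$. Let $x_\nu^\pm\in U_\nu$ be the points over $t_\pm$. We define a point $b_k\in B_k$ by
\[ R_+=\prod_{\nu\leq k}(x-x_\nu^+),\qquad R_-=\prod_{\nu>k}(x-x_\nu^-),\qquad RQ=(P-t_+)(P-t_-), \]
and by $M_i=RM_i'$ for $i=8,9,10$. The polynomials $M_i'$ and $M_0,\ldots,M_7$ are general and the same for all $k$.

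At $b_k$ we have $f_{10}=F_{10}(P)$ and $H_8=H_9=Q$. So $R$ and $Q$ enter the $f_i$ and $L_i$ only through their product, and the surface $X_*=X_{b_k}$ does not depend on $k$. It is the surface of the introduction, with one singular point over each $x_\nu^\pm$. By Lemma~\ref{flat}, outside the discs $U_\nu$ it is smooth and $x$ is a Lefschetz fibration.

Move all $b_k$ close to the origin by the same element of $\bbC^*$, keeping the notation. Let $W_k$ be the Milnor fibre over a general point of $B_k$ very close to $b_k$. Over the complement of the $U_\nu$, and near the boundary, each $W_k$ is a small perturbation of $X_*$. This identifies these parts of the fibrations for all $k$, compatibly with the identification of $\partial W_k$ with the link.

\begin{lemma}\label{hurwitz}
The Lefschetz fibrations $x$ on $W_0,\ldots,W_N$ are isomorphic relative to the boundary.
\end{lemma}

\begin{proof}
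It suffices to show that over each $U_\nu$ the factorization of the monodromy into Dehn twists is independent of $k$ up to Hurwitz moves.

By Lemma~\ref{disc}, thin neighbourhoods of the segments from $f_8(x)$ to $f_9(x)$ form a disc bundle over $U_\nu$. It contains the graphs of $f_8,f_9,f_{10}$ and misses the other graphs, which are mutually disjoint there. This persists under the perturbation of $b_k$. So in a reference fibre over $\partial U_\nu$ we get a four-holed sphere $\Sigma$, the same for all $k$, which contains all vanishing cycles belonging to $U_\nu$.

There are seven of them. Exactly one of the points $x_\nu^\pm$ is a root of $R$ at $b_k$. Near it we have four nodes, with $J=\{8\},\{9\},\{10\},\{8,9,10\}$. Their vanishing cycles are the four boundary curves of $\Sigma$. Near the other point, the transversal triple intersection of the three graphs is perturbed into three double points. As usual (cf.~\cite{PS}), their vanishing cycles form a {\em lantern triple}: they meet pairwise in two points, and the product of their twists equals the product of the four boundary twists.

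The boundary twists commute with all twists on $\Sigma$, so Hurwitz moves bring them to the front. It remains to see that any two lantern triples are Hurwitz equivalent. The nonperipheral simple closed curves on $\Sigma$ are the vertices of the Farey tessellation, and two of them span an edge if they meet twice. Every ordered edge $(\sigma_1,\sigma_2)$ extends to a unique lantern triple $(\sigma_1,\sigma_2,\sigma_3)$, which spans a triangle. The lantern triples spanning this triangle are its three cyclic permutations. They are Hurwitz equivalent, because the product of the twists is central. If $\tau_1$ is the twist along $\sigma_1$, a Hurwitz move gives the lantern triple $(\tau_1(\sigma_2),\sigma_1,\sigma_3)$. It spans the other triangle on the edge $\sigma_1\sigma_3$. Any two triangles are joined by a chain of adjacent ones, so the proof is complete.
\end{proof}

The Lefschetz fibration of a picture deformation supports the Stein structure of the Milnor fibre (\cite[\S 3]{PS}). Any two Stein structures supported by the same Lefschetz fibration are homotopic (\cite{LVW}). So the diffeomorphisms of Lemma~\ref{hurwitz} are Stein deformation equivalences. Moreover, the circles around the ends $0,\ldots,10$ generate the fundamental group of the fibre, and each of them is a vanishing cycle. Hence $W_k$ is simply connected.

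Together with Lemmas~\ref{flat}, \ref{invariant} and \ref{monodromy} this proves the following theorem.

\begin{theorem}
Let $N\geq 2$. The weighted homogeneous singularity $X$ is rational of multiplicity $12$, and its smoothing components $Z_0,\ldots,Z_N$ have the same incidence matrix. Their Milnor fibres are simply connected. They are Stein deformation equivalent by diffeomorphisms which are the identity on the link.

No two of the $Z_k$ are deformation equivalent. The order of $G(Z_k)$ is $C\cdot(k!\,(2N-k)!)^2$ with $C$ independent of $k$, and so it decreases strictly with $k$.
\end{theorem}

By a {\em vanishing cycle of a component} we mean a $2$--sphere in the Milnor fibre which collapses to an $A_1$-singularity along some path in that component.

\begin{cor}
For $1\leq k\leq N$, the symplectic completion of $W_k$ contains a Lagrangian sphere which is not homologous to any vanishing cycle of $Z_k$.
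\end{cor}

\begin{proof}
In $B_0$ let two roots of $P-t_-\eps$ come together, the other data being general. By Lemma~\ref{flat} the surface acquires an $A_1$-singularity. Its vanishing cycle is a Lagrangian sphere, and the associated Picard--Lefschetz reflection is the transposition of two triple nodes. By Lemma~\ref{monodromy}, every transposition of triple nodes arises in this way from a vanishing cycle of $Z_0$.

The equivalence of Lemma~\ref{hurwitz} preserves the sets $J$, and it induces a symplectomorphism of the completions. Thus the completion of $W_k$ contains a Lagrangian sphere whose reflection exchanges two triple nodes of different colours. This reflection does not belong to $G(Z_k)$.
\end{proof}

\end{document}
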